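\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sh}{\Sigma_{\fh}(\beta,L)}

\title{How much harder is speckle noise to mitigate than additive noise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a $\beta$-H\"older function $f$ from $n$ samples corrupted by Gaussian speckle and by additive noise of variance $\sigma_n^2$. Malekian, Xing and Maleki found the order of the minimax risk in one dimension, when $\fh\le f\le1$ for a fixed $\fh>0$. We strengthen their theorem in two ways.

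First, we allow the signal to vanish. We find the order of the minimax risk uniformly in $n$, $\sigma_n\ge0$ and $\fh\ge0$, for every smoothness, every dimension $d$ and every $L_p$ loss. An estimator that does not know $\beta$, the H\"older constant or $\fh$ attains it. For $\fh=0$ the squared $L_2$ risk has order $\min\{1,\,n^{-2\beta/(2\beta+d)}+(\sigma_n^4/n)^{2\beta/(4\beta+d)}\}$. Thus at a constant noise level de-speckling is harder than denoising by a power of $n$.

Second, in the original setting we replace the order by an asymptotic equality. The risk is $1+o(1)$ times that of denoising with noise variance $\max_{\fh\le a\le1}(a^2+\sigma_n^2)^2/(2a^2)$. So even when the two problems have the same rate, de-speckling needs more than twice as many samples.
\end{abstract}

\section{Introduction}

\subsection{Motivation and Problem Set-up}

In the denoising problem, a function $f$ is to be estimated from
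\begin{equation}\label{eq:add}
\widetilde Y_i=f(x_i)+\tau_i,\qquad i=1,\dots,n,
\end{equation}
where the $\tau_i$ are independent $\cN(0,\sigma_n^2)$ variables. Its minimax rates are classical \cite{Stone,Tsy}, and exact constants are known in some cases, such as Sobolev ellipsoids \cite{Pinsker}. Coherent imaging systems, such as radar and ultrasound, lead instead to the de-speckling problem
\begin{equation}\label{eq:model}
Y_i=f(x_i)\xi_i+\tau_i,\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are standard normal and all noise variables are independent. We take $n=n_0^d$ and let $x_1,\dots,x_n$ be the grid $\{1/n_0,2/n_0,\dots,1\}^d$. Since $Y_i\sim\cN(0,f^2(x_i)+\sigma_n^2)$, we assume for identifiability that $f\ge0$ and that $\sigma_n$ is known.

Write $\beta=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$. For a $k$ times differentiable function put
\[
[f]:=\max_{|\nu|=k}\ \sup_{x\ne y}\frac{|\partial^\nu f(x)-\partial^\nu f(y)|}{|x-y|^\alpha}.
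\]
Let $\Sigma(\beta,L)$ consist of the functions on $[0,1]^d$ with $[f]\le L$, and let
\[
\Sh:=\{f\in\Sigma(\beta,L):\fh\le f\le1\}.
\]
For $1\le p\le\infty$ the minimax risk in \eqref{eq:model} is
\[
R_p(\Sh,\sigma_n):=\inf_{\hat f}\sup_{f\in\Sh}\E_f\|\hat f-f\|_p^2 .
\]
We write $\widetilde R_p$ for the same quantity in \eqref{eq:add}. Our starting point is the following result.

\begin{theorem}[Malekian, Xing and Maleki {\cite[Theorem 2.1]{MXM}}]\label{thm:old}
For $d=1$ and fixed $\fh\in(0,1)$,
\[
R_2(\Sh,\sigma_n)=\Theta_{\beta,L,\fh}\Big(\min\Big\{1,\big(\max(1,\sigma_n^4)/n\big)^{\frac{2\beta}{2\beta+1}}\Big\}\Big).
\]
\end{theorem}

The same paper finds the sup-norm rate when $\sigma_n^4=o(n^{1-\eta})$ for some $\eta>0$. Jana \cite{Jana} has since treated multivariate signals, including compositional and sparse classes that we do not consider. His bounds match up to logarithms, and they assume bounded $\sigma_n$ and a fixed positive lower bound on $f$. The rates of Xing, Jana and Maleki \cite{XJM} for multilook systems also depend on a fixed positive lower bound. Wavelet upper bounds for related models are given in \cite{CEKN}.

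Small signal values have been studied in other models. Patschkowski and Rohde \cite{PR} treat densities, with local rates for $\beta\le2$. Ray and Schmidt-Hieber \cite{RS} treat white noise models with a link function, one of which corresponds to \eqref{eq:model} with $\sigma_n=0$. They impose a flatness condition near the zeros of the signal, and for that link their bounds match up to subpolynomial factors.

At a constant noise level, both \cite{MXM} and \cite{Jana} find essentially the same rate for de-speckling as for denoising. This leaves two questions.
\begin{itemize}
\item What is the risk when the image has dark regions, so that $\fh$ is small or zero?
\item When the two rates do agree, what is the limit of $R_2/\widetilde R_2$?
\end{itemize}
We answer both, for all $\beta>0$ and with no flatness condition.

\subsection{Notations}

The letters $c,C$ denote positive constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$, and $a_n\sim b_n$ if $a_n/b_n\to1$. We often write $\sigma$ for $\sigma_n$, and we set $\gamma:=2\beta/(2\beta+1)$.

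The space of polynomials of total degree at most $K$ is $\cP_K$. When $1/h$ is an integer, the \emph{cells} of side $h$ are the $h^{-d}$ cubes $\prod_l(j_lh,(j_l+1)h]$ in $[0,1]^d$. Points with a zero coordinate are attached to the adjacent cell. For a cell $I$, we write $\|g\|_I:=\sup_I|g|$, and $\|g\|_{I,n}^2$ is the average of $g^2$ over the design points in $I$. For $d=1$ we put $\|v\|_{C^k}:=\max_{j\le k}\|v^{(j)}\|_\infty$, and $\Pi_k$ is the orthogonal projection of $L_2[0,1]$ onto $\cP_k$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the two theorems and compares them with Theorem~\ref{thm:old}. Section~\ref{sec:proofs} collects the tools and then proves the lower and upper bound of each theorem. Section~\ref{sec:concl} concludes. Appendix~\ref{app} treats the denoising model.

\section{Main contributions}\label{sec:main}

For $t>0$ let $\ell(t):=1$ if $p<\infty$, and $\ell(t):=\log(e+1/t)$ if $p=\infty$. Put $\langle t\rangle:=t\,\ell(t)$ and $\langle0\rangle:=0$. Define
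\begin{equation}\label{eq:rate}
r_n:=\min\left\{1,\ \max\left\{\Big\langle\frac1n\Big\rangle^{\frac{\beta}{2\beta+d}},\
\min\left\{\Big\langle\frac{\sigma_n^4}{n\fh^2}\Big\rangle^{\frac{\beta}{2\beta+d}},
\Big\langle\frac{\sigma_n^4}{n}\Big\rangle^{\frac{\beta}{4\beta+d}}\right\}\right\}\right\},
\end{equation}
where the term containing $\fh$ is omitted if $\fh=0$.

\begin{theorem}\label{thm:rate}
Fix $\beta,L>0$, $d\ge1$, $1\le p\le\infty$ and $\fh_0\in(0,1)$. For all $n=n_0^d$, all $\sigma_n\ge0$ and all $\fh\in[0,\fh_0]$,
\[
R_p(\Sh,\sigma_n)\asymp r_n^2,\qquad \inf_{\hat f}\sup_{f\in\Sh}\E_f\|\hat f-f\|_p\asymp r_n,
\]
with constants depending only on $\beta,L,d,p,\fh_0$.

Moreover, for each integer $K\ge0$ there is an estimator, depending only on $K,d,p,n,\sigma_n$, that attains these orders simultaneously for all $\beta\le K+1$, $L$ and $\fh$. Its constant also depends on $K$.
\end{theorem}

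To read \eqref{eq:rate}, take $p<\infty$ and $\sigma_n^4\le n$, and set $\fh_c:=(\sigma_n^4/n)^{\beta/(4\beta+d)}$. There are three regimes.
\begin{enumerate}
\item Weak additive noise, $\sigma_n^2\le\max(\fh,\fh_c)$. The risk has order $n^{-2\beta/(2\beta+d)}$. For $\fh=0$ this regime ends at $\sigma_n=n^{-\beta/(4\beta+2d)}$, so $\sigma_n=o(1)$ is no longer enough to make the additive noise negligible.
\item Stronger additive noise and $\fh\ge\fh_c$. The risk has order $(\sigma_n^4/(n\fh^2))^{2\beta/(2\beta+d)}$. This identifies the dependence on $\fh$ hidden in Theorem~\ref{thm:old}.
\item Stronger additive noise and $\fh<\fh_c$. The risk has order $(\sigma_n^4/n)^{2\beta/(4\beta+d)}$. For nonnegative Lipschitz signals with $d=1$ and $\sigma_n=1$ this is $n^{-2/5}$, against $n^{-2/3}$ for denoising.
\end{enumerate}
Taking $d=1$ and $\fh$ fixed recovers Theorem~\ref{thm:old}. It also extends the sup-norm theorem of \cite{MXM} to all noise levels, with $\log n$ replaced by $\log(e+n/\max(1,\sigma_n^4))$.

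The upper bound of \cite{MXM} comes from estimating $f^2$ linearly and taking a square root. That step costs a factor $\fh^{-2}$. Using $|\sqrt a-\sqrt b|^2\le|a-b|$ instead gives only $n^{-1/3}$ in the Lipschitz example. We fit the \emph{square of a nonnegative polynomial} on each cell, and use the fact that the norm of $\hat P^2-P^2$ controls the product of the norms of $\hat P-P$ and $\hat P+P$.

Our second theorem returns to the setting of Theorem~\ref{thm:old}. Consider the white noise model
\begin{equation}\label{eq:wn}
dX(t)=u(t)\,dt+s\,dB(t),\qquad 0\le t\le1,
\end{equation}
with $B$ a Brownian motion. Let $\rho(\cG,s):=\inf_{\hat u}\sup_{u\in\cG}\E_u\|\hat u-u\|_2^2$ and $\rho(s):=\rho(\Sigma(\beta,1),s)$. Define
\[
\kappa_\beta:=\inf_{s>0}s^{-2\gamma}\rho(s).
\]

\begin{theorem}\label{thm:exact}
Let $d=1$, and fix $\beta,L>0$ and $\fh\in(0,1)$. Then $0<\kappa_\beta<\infty$. If $\sigma_n^4=o(n)$, then
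\begin{equation}\label{eq:exact}
R_2(\Sh,\sigma_n)\sim\kappa_\beta L^{\frac2{2\beta+1}}\Big(\frac{V_n}n\Big)^{\frac{2\beta}{2\beta+1}},
\qquad V_n:=\frac12\max\Big\{1+\sigma_n^2,\ \fh+\frac{\sigma_n^2}{\fh}\Big\}^2 .
\end{equation}
If also $n^\beta\sigma_n\to\infty$, then
\begin{equation}\label{eq:ratio}
\frac{R_2(\Sh,\sigma_n)}{\widetilde R_2(\Sh,\sigma_n)}\sim\Big(\frac{V_n}{\sigma_n^2}\Big)^{\frac{2\beta}{2\beta+1}}.
\end{equation}
\end{theorem}

We have no closed form for $\kappa_\beta$, but it cancels in \eqref{eq:ratio}. At a fixed noise level, de-speckling asymptotically needs $V_n/\sigma_n^2$ times as many samples as denoising. This factor is at least $(1+\fh)^2/(2\fh)>2$, and it is smallest at $\sigma_n^2=\fh$.

The number $V_n$ is the largest inverse Fisher information of one observation over the signal levels in $[\fh,1]$. The hardest signals are therefore the brightest when $\sigma_n^2<\fh$, and the darkest when $\sigma_n^2>\fh$. For fixed $\sigma_n$ and $\beta>1/2$, a role for the Fisher information is suggested by the asymptotic equivalence theorem of Grama and Nussbaum \cite{GN}, which we do not use. The main work is to show that the full constant $\kappa_\beta$ is attained by signals that stay close to a single level.

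\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

Our losses are convex. By Jensen's inequality, allowing randomized estimators does not change any minimax risk. We use the following standard results.

\begin{lemma}[Bernstein's inequality; {\cite[Theorem 2.8.1]{Ver}}]\label{lem:bern}
Let $\zeta_1,\dots,\zeta_N$ be independent standard normal variables. There is an absolute constant $c$ such that, for $b\in\R^N$ and $t>0$,
\[
\P\Big(\Big|\sum_ib_i(\zeta_i^2-1)\Big|>t\Big)\le2\exp\big(-c\min\{t^2/\|b\|_2^2,\ t/\|b\|_\infty\}\big).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.5]{Tsy}}]\label{lem:fano}
Let $M\ge2$, and let $f_0,\dots,f_M$ be pairwise at distance at least $2t$ in some norm. Suppose that $\mathrm{KL}(\P_{f_j},\P_{f_0})\le\frac1{16}\log M$ for all $j$. Then every estimator satisfies $\max_j\P_{f_j}(\|\hat f-f_j\|\ge t)\ge1/4$.
\end{lemma}

\begin{lemma}[Marcinkiewicz--Zygmund]\label{lem:mz}
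If $q\ge2$ and $X_1,\dots,X_N$ are independent and centered, then $\E|N^{-1}\sum_iX_i|^q\le C_qN^{-q/2}\max_i\E|X_i|^q$.
\end{lemma}

We also use Pinsker's inequality $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. In the model \eqref{eq:wn} it gives
\begin{equation}\label{eq:tv}
\mathrm{TV}(\P_u,\P_v)\le\|u-v\|_2/(2s).
\end{equation}

\subsection{Auxiliary lemmas}

The first two lemmas are used for Theorem~\ref{thm:rate}. Part (a) below is a qualitative form of Gelfond's classical inequality for products of polynomials.

\begin{lemma}\label{lem:poly}
There are $C$ and $N_0\ge1$, depending only on $K$ and $d$, such that the following hold for every cell $I$ of side $h$.
\begin{enumerate}
\item[(a)] $\|P\|_I\|Q\|_I\le C\|PQ\|_I$ for all $P,Q\in\cP_K$.
\item[(b)] If $nh^d\ge N_0$, then $I$ contains between $nh^d/2$ and $2nh^d$ design points, and $\|Q\|_I\le C\|Q\|_{I,n}$ for all $Q\in\cP_{2K}$.
\end{enumerate}
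\end{lemma}

\begin{proof}
Rescale $I$ to the unit cube. A product of nonzero polynomials is nonzero, so $\|PQ\|_I$ has a positive minimum on the compact set $\{\|P\|_I=\|Q\|_I=1\}$. This gives (a).

The rescaled design is a grid of mesh $(nh^d)^{-1/d}$. As the mesh tends to zero, the empirical Gram matrix of a fixed basis of $\cP_{2K}$ tends to its $L_2$ Gram matrix, uniformly in the offset of the grid. Since all norms on $\cP_{2K}$ are equivalent, (b) follows.
\end{proof}

Put $h_*:=r_n^{1/\beta}$ and $\psi_h:=\sqrt{\ell(h)/(nh^d)}$.

\begin{lemma}\label{lem:band}
There is $C=C(\beta,d)$ with the following properties.
\begin{enumerate}
\item[(a)] If $h_*<1$ and $h\ge h_*$, then $\psi_h\le Ch^\beta$ and $\sigma^2\psi_h\le Ch^\beta(\fh+h^\beta)$.
\item[(b)] If $0<h\le h_*$, then $h^\beta\le C\psi_h$ or $h^\beta(\fh+h^\beta)\le C\sigma^2\psi_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
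We have $t\le\langle t\rangle\le C\sqrt t$ for $t\le1$, and $\langle t\rangle\ge1$ for $t\ge1$. Hence, for fixed $q>0$, the number $h=\langle t\rangle^{1/q}$ satisfies $\ell(h)\asymp\ell(t)$, and so $h^q/\ell(h)\asymp t$. Write the three powers in \eqref{eq:rate} as $h_1^\beta,h_2^\beta,h_3^\beta$, in order. Then
\[
\psi_{h_1}\asymp h_1^\beta,\qquad \sigma^2\psi_{h_2}\asymp\fh h_2^\beta,\qquad \sigma^2\psi_{h_3}\asymp h_3^{2\beta}.
\]
Here $h_2$ is dropped if $\fh=0$, and both $h_2$ and $h_3$ are dropped if $\sigma=0$. Both claims follow because $\psi_h$ decreases in $h$ and $h_*=\min\{1,\max\{h_1,\min(h_2,h_3)\}\}$.
\end{proof}

The next two lemmas are used for Theorem~\ref{thm:exact}, so $d=1$. Write $\Sigma:=\Sigma(\beta,1)$ and $\cK:=\{u\in\Sigma:\Pi_ku=0\}$. Put
\[
\varpi(\delta):=\sup\{\|v\|_{C^k}:[v]\le2,\ \|v\|_2\le\delta\},\qquad
E_D:=\sup_{u\in\Sigma}\inf_{Q\in\cP_D}\|u-Q\|_\infty .
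\]

\begin{lemma}\label{lem:compact}
For each $A>0$, the set $\{v:[v]\le A,\ \|v\|_2\le A\}$ is compact in $C^k[0,1]$. The set $\cK$ is convex, compact, and contained in the unit ball of $L_2$. We have $\varpi(\delta)\to0$ as $\delta\to0$, and $E_D\to0$ as $D\to\infty$. The class $\Sh$ is equicontinuous, and $[f^2]\le C(\beta,L)$ on it.
\end{lemma}

\begin{proof}
Write $v$ as its Taylor polynomial of degree $k$ at $0$ plus a remainder. The remainder has $C^k$ norm at most $[v]$. So the polynomial is bounded in $L_2$, and hence in $C^k$. The Arzel\`a--Ascoli theorem gives compactness.

The same decomposition gives $\|u-\Pi_ku\|_2\le1$ for $u\in\Sigma$, and the claims on $\cK$ follow. Compactness gives $\varpi(\delta)\to0$. Since $\Sigma=\cK+\cP_k$, compactness and the Weierstrass theorem give $E_D\to0$. Finally, $\Sh$ is compact in $C^k$, and Leibniz's rule bounds $[f^2]$, as in \cite{MXM}.
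\end{proof}

The following lemma combines renormalization, in the sense of \cite{DL}, with the usual subadditivity argument.

\begin{lemma}\label{lem:kappa}
We have $\kappa_\beta<\infty$, and $s^{-2\gamma}\rho(s)\to\kappa_\beta$ as $s\to0$.
\end{lemma}

\begin{proof}
The substitution $u(t)=T^\beta u_1(t/T)$ preserves $[\,\cdot\,]$. Hence the minimax risk over $\{[u]\le1\}$ on an interval of length $T$, at noise level $s$, equals
\begin{equation}\label{eq:scale}
T^{2\beta+1}\rho(sT^{-\beta-1/2}).
\end{equation}
Call this $\Gamma(T)$ when $s=1$. Projecting the data on $\cP_k$ gives $\Gamma(T)\le k+1+T^{2\beta+1}$. Estimating separately on two subintervals gives $\Gamma(T+T')\le\Gamma(T)+\Gamma(T')$. By Fekete's lemma, $\Gamma(T)/T$ tends to its infimum as $T\to\infty$. Finally, $\Gamma(T)/T=s^{-2\gamma}\rho(s)$ for $s=T^{-\beta-1/2}$.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:rate}}

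By Jensen's inequality it suffices to treat the unsquared loss. We use the usual bump functions, placed at a level that depends on the regime.

Let $h:=1/\lceil2/h_*\rceil$. Then $h_*/3\le h\le h_*/2\le1/2$. Since $h_*\ge n^{-1/d}$, each cell of side $h$ contains at most $Cnh^d$ design points. If the first alternative of Lemma~\ref{lem:band}(b) holds, set $a:=\fh_0$. Otherwise the second holds, so $\sigma>0$, and we set $a:=\fh$.

Fix a smooth $\phi\ge0$ with compact support in $(0,1)^d$ and maximum $1$. Let $\phi_I$ be its rescaling to the cell $I$. For a binary vector $\omega=(\omega_I)$ define
\[
f_\omega:=a+c_0h^\beta\sum_I\omega_I\phi_I,\qquad 0<c_0\le1-\fh_0.
\]
The derivatives of order $k$ of $f_\omega-a$ are bounded by $Cc_0h^\alpha$ and have Lipschitz constant at most $Cc_0h^{\alpha-1}$. Thus $[f_\omega]\le Cc_0$, and $f_\omega\in\Sh$ if $c_0$ is small.

Suppose that $\omega'$ is obtained from $\omega$ by changing $\omega_I$ from $0$ to $1$. This multiplies the variance of each $Y_i$ with $x_i\in I$ by a factor $1+t_i$. By the choice of $a$,
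\[
0\le t_i\le\frac{2c_0h^\beta(a+h^\beta)}{a^2+\sigma^2}\le Cc_0\psi_h .
\]
Consequently
\begin{equation}\label{eq:kl}
\mathrm{KL}(\P_{f_{\omega'}},\P_{f_\omega})=\frac12\sum_{x_i\in I}\big(t_i-\log(1+t_i)\big)\le\frac14\sum_{x_i\in I}t_i^2\le Cc_0^2\,\ell(h).
\end{equation}

If $p<\infty$, take $c_0$ so small that these two laws are at total variation distance at most $1/2$. For any estimator, the triangle inequality then gives
\[
\E_{f_\omega}\int_I|\hat f-f_\omega|+\E_{f_{\omega'}}\int_I|\hat f-f_{\omega'}|\ge\tfrac12c_0h^{\beta+d}\|\phi\|_1 .
\]
Average over $\omega$ and sum over $I$, as in Assouad's lemma. This gives $\max_\omega\E_{f_\omega}\|\hat f-f_\omega\|_1\ge ch^\beta$, and $\|\cdot\|_p\ge\|\cdot\|_1$.

If $p=\infty$, use $\omega=0$ and the $M=h^{-d}\ge2$ vectors with one nonzero entry. The corresponding functions are at mutual distance $c_0h^\beta$, and $\ell(h)\le3\log M$. For small $c_0$, \eqref{eq:kl} and Lemma~\ref{lem:fano} give the lower bound $c_0h^\beta/8$.

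In both cases $h^\beta\asymp r_n$, which completes the proof. \qed

\subsection{Proof of the upper bound of Theorem~\ref{thm:rate}}

It suffices to treat the squared loss. Fix $K$, and let $f\in\Sh$ with $\beta\le K+1$. Define the finite set of bandwidths
\[
\cH:=\{h=2^{-j}:\ j\ge0,\ nh^d\ge N_0\,\ell(h)\}.
\]
For $h\in\cH$ and each cell $I$ of side $h$, choose measurably
\begin{equation}\label{eq:est}
\hat P_I\in\operatorname*{arg\,min}_{P\in\cP_K,\ P\ge0\text{ on }I}\ \sum_{x_i\in I}\big(Y_i^2-\sigma^2-P(x_i)^2\big)^2 .
\end{equation}
A minimizer exists, because the constraint set is closed and the criterion is coercive by Lemma~\ref{lem:poly}(b). Let $\hat f_h:=\min(\hat P_I,1)$ on $I$.

Write $Y_i^2-\sigma^2=f^2(x_i)+e_i$. Then $e_i=(f^2(x_i)+\sigma^2)(\zeta_i^2-1)$, with $\zeta_i$ independent standard normal. Let $\Pi_I$ be the projection on $\cP_{2K}$ that is orthogonal for $\|\cdot\|_{I,n}$. With the convention $0/0=0$, define
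\[
W_I:=1+\frac{\|\Pi_Ie\|_{I,n}}{(\|f\|_I^2+\sigma^2)\psi_h},\qquad
\eta_h:=\sigma^2\psi_h,\qquad
w_h(a):=\psi_h+\frac{\eta_h}{a+\sqrt{\eta_h}} .
\]
The function $w_h$ is nonincreasing and $1$-Lipschitz on $[0,\infty)$. Let $W_h$ and $\hat w_h$ be the step functions equal on $I$ to $W_I$ and $w_h(\|\hat P_I\|_I)$, respectively. Note that $\hat w_h$ can be computed from the data. The next two lemmas are proved in Section~\ref{sec:two}.

\begin{lemma}\label{lem:key}
There is $C_0=C_0(K,d)$ such that, for every $h\in\cH$, every cell $I$ of side $h$ and every realization of the data,
\[
\|\hat P_I-f\|_I\le C_0\Big(Lh^\beta+W_I\min\big\{w_h(\fh),\,w_h(\|\hat P_I\|_I)\big\}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
There is $C_1=C_1(K,d,p)$ such that, for every $h\in\cH$,
\[
\E\|W_h\|_{2p}^2\le C_1,\qquad \P(\|W_h\|_{2p}>C_1)\le C_1h^{2K+2}.
\]
\end{lemma}

We choose the bandwidth by the method of Goldenshluger and Lepski \cite{GL}, with a penalty that depends on the data. For $h\in\cH$ set
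\[
M_h:=C_0C_1\|\hat w_h\|_{2p},\qquad
A_h:=\max_{h'\in\cH,\ h'\le h}\big(\|\hat f_{h'}-\hat f_h\|_p-M_{h'}\big)_+ .
\]
Let $\hat h$ minimize $A_h+M_h$, and put $\hat f:=\hat f_{\hat h}$. If $\cH$ is empty, put $\hat f:=0$. This estimator does not use $\beta$, $L$ or $\fh$.

Let $c_1\in(0,1/2)$ be a small constant. If $h_*\ge c_1$, the bound $\|\hat f-f\|_p\le1$ is enough. Otherwise take the dyadic $h\in[h_*,2h_*)$. Lemma~\ref{lem:band}(a) gives $\psi_h\le Ch^\beta$, so $h\in\cH$ if $c_1$ is small. The same lemma gives
\begin{equation}\label{eq:w}
w_h(\fh)\le Ch^\beta .
\end{equation}
Indeed, the second term of $w_h(\fh)$ is at most $\sqrt{\eta_h}$. If $\sqrt{\eta_h}>h^\beta$, it is also at most $\eta_h/(\fh+h^\beta)\le Ch^\beta$.

If $\hat h\ge h$, then $\|\hat f-\hat f_h\|_p\le A_{\hat h}+M_h$. If $\hat h<h$, then $\|\hat f-\hat f_h\|_p\le A_h+M_{\hat h}$. Either way $\|\hat f-\hat f_h\|_p\le2A_h+2M_h$. Bounding $A_h$ by the triangle inequality yields
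\begin{equation}\label{eq:oracle}
\|\hat f-f\|_p\le3\|\hat f_h-f\|_p+2M_h+2\max_{h'\in\cH,\ h'\le h}\big(\|\hat f_{h'}-f\|_p-M_{h'}\big)_+ .
\end{equation}
We show that each of the three terms has second moment at most $Ch^{2\beta}$. Lemma~\ref{lem:key} and the Cauchy--Schwarz inequality give, for all $h'\in\cH$,
\begin{equation}\label{eq:fixed}
\|\hat f_{h'}-f\|_p\le C_0L(h')^\beta+C_0\|W_{h'}\|_{2p}\min\{w_{h'}(\fh),\|\hat w_{h'}\|_{2p}\}.
\end{equation}
Together with \eqref{eq:w} and Lemma~\ref{lem:noise}, this handles the first term.

For the second term, $\|\hat P_I\|_I\ge\fh-\|\hat P_I-f\|_I$. Since $w_h$ is nonincreasing and $1$-Lipschitz,
\[
w_h(\|\hat P_I\|_I)\le w_h(\fh)+\|\hat P_I-f\|_I\le Ch^\beta W_I .
\]
Hence $\E M_h^2\le Ch^{2\beta}$.

For the third term, \eqref{eq:fixed} and $\|\hat f_{h'}-f\|_p\le1$ give
\[
\big(\|\hat f_{h'}-f\|_p-M_{h'}\big)_+\le C_0L(h')^\beta+\mathbf 1\{\|W_{h'}\|_{2p}>C_1\}.
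\]
So the maximum in \eqref{eq:oracle} has second moment at most $Ch^{2\beta}+2C_1\sum_{h'\le h}(h')^{2K+2}\le Ch^{2\beta}$.

We conclude that $\E\|\hat f-f\|_p^2\le Ch^{2\beta}\le Cr_n^2$. \qed

\subsubsection{Proof of Lemma~\ref{lem:key} and Lemma~\ref{lem:noise}}\label{sec:two}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The Taylor polynomial of $f$ of degree $k\le K$ at the center of $I$ is within $\delta:=C(K,d)Lh^\beta$ of $f$ on $I$. Adding $\delta$ to it gives a nonzero $P\in\cP_K$ with $f\le P\le f+2\delta$ on $I$. In particular, $P$ is feasible in \eqref{eq:est}. Set
\[
\Delta:=\|\hat P_I-P\|_I,\qquad S:=\max\{\|\hat P_I\|_I,\|P\|_I\}>0 .
\]
Both polynomials are nonnegative on $I$, so $\Delta\le S\le\|\hat P_I+P\|_I$. We also have $\|f\|_I^2\le\|f\|_I\le S$, and $0\le P^2-f^2\le4\delta S$ on $I$.

Squares of elements of $\cP_K$ lie in $\cP_{2K}$. By the Pythagorean theorem, $\hat P_I^2$ is therefore at least as close to $\Pi_I(f^2+e)$ as $P^2$ is. Thus
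\[
\|\hat P_I^2-P^2\|_{I,n}\le2\|\Pi_I(f^2+e)-P^2\|_{I,n}\le8\delta S+2W_I(S\psi_h+\eta_h).
\]
On the other hand, Lemma~\ref{lem:poly} gives
\[
\Delta S\le\|\hat P_I-P\|_I\|\hat P_I+P\|_I\le C\|\hat P_I^2-P^2\|_{I,n}.
\]
Dividing by $S$, we obtain $\Delta\le C\delta+CW_I(\psi_h+\eta_h/S)$.

If $S\ge\sqrt{\eta_h}$, then $\psi_h+\eta_h/S\le2w_h(S)$. If $S<\sqrt{\eta_h}$, then $\Delta\le S<\sqrt{\eta_h}\le2w_h(S)$. In both cases $\Delta\le C(\delta+W_Iw_h(S))$. The lemma follows, since $S\ge\max\{\fh,\|\hat P_I\|_I\}$ and $\|P-f\|_I\le2\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Take a basis of $\cP_{2K}$ that is orthonormal for $\|\cdot\|_{I,n}$. By Lemma~\ref{lem:poly}(b), its elements are bounded by $C$ on $I$. So each coordinate of $\Pi_Ie/(\|f\|_I^2+\sigma^2)$ has the form $\sum_ib_i(\zeta_i^2-1)$, where $\|b\|_\infty$ and $\|b\|_2^2$ are at most $C/(nh^d)$. Since $nh^d\ge\ell(h)$, Lemma~\ref{lem:bern} gives
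\[
\P(W_I>1+t)\le Ce^{-ct\ell(h)},\qquad t\ge1 .
\]

If $p=\infty$, there are $h^{-d}\le e^{d\ell(h)}$ cells, so $\P(\|W_h\|_\infty>1+t)\le Ce^{-(ct-d)\ell(h)}$. Both claims follow, because $\ell(h)\ge1$ and $e^{-\ell(h)}\le h$.

If $p<\infty$, then $\|W_h\|_{2p}^{2p}$ is the average of the $h^{-d}$ independent variables $W_I^{2p}$. Their moments of each order are uniformly bounded, so the first claim follows from Jensen's inequality. By Lemma~\ref{lem:mz} with $q=4K+4$, the average exceeds its mean by more than $1$ with probability at most $Ch^{d(2K+2)}$. This gives the second claim.
\end{proof}

\subsection{Proof of the lower bound of Theorem~\ref{thm:exact}}\label{sec:lower}

From now on $d=1$, $\fh\in(0,1)$ is fixed, and $\sigma_n^4=o(n)$. Let
\[
V(a):=\frac{(a^2+\sigma_n^2)^2}{2a^2}.
\]
Since $a+\sigma_n^2/a$ is convex, $V_n=\max_{[\fh,1]}V$. Moreover, whatever the value of $\sigma_n$,
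\begin{equation}\label{eq:logV}
|(\log V)'(a)|\le2/\fh\qquad\text{for }\fh\le a\le1 .
\end{equation}
Given $s,L'>0$, choose integers $m=m_n$ such that $h:=1/m$ and $\mu:=L'h^\beta$ satisfy
\begin{equation}\label{eq:calib}
\frac{V_n}{nh\mu^2}\to s^2 .
\end{equation}
This is possible because $1/2\le V_n=o(n)$. It follows that
\begin{equation}\label{eq:mu}
h\to0,\qquad nh\to\infty,\qquad \mu^2s^{2\gamma}\sim(L')^{\frac2{2\beta+1}}(V_n/n)^\gamma .
\end{equation}
On the cell $(jh,(j+1)h]$ we use the coordinate $z=x/h-j$. The design points $z_i$ then form a grid of mesh $1/(nh)$ in $(0,1]$.

The next lemma supplies a nearly least favorable prior whose independent copies can be joined into a bounded function, at almost no cost in the H\"older constant. It is proved in Section~\ref{sec:glue}.

\begin{lemma}\label{lem:glue}
For every $\epsilon\in(0,1)$ there are a noise level $s>0$, a prior $\pi$ on a finite set $\cG$ of continuous functions vanishing outside $(0,1)$, a bounded function $F_0$ on $\R$, and signs $(\varsigma_j)_{j\in\mathbb Z}$, with the following properties.
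\begin{enumerate}
\item[(i)] For all choices of $g_j\in\cG$, the function $F:=F_0+\sum_j\varsigma_jg_j(\cdot-j)$ satisfies $[F]\le1+\epsilon$ on $\R$.
\item[(ii)] The Bayes risk of $\pi$ in \eqref{eq:wn} is at least $(\kappa_\beta-\epsilon)s^{2\gamma}$.
\end{enumerate}
\end{lemma}

Fix $\epsilon$ and these objects, and take $L':=L/(1+\epsilon)$. All the functions $F$ are bounded by one constant $A$. For large $n$, choose $a_n\in[\fh+A\mu,1-A\mu]$ within $A\mu$ of a maximizer of $V$. Then $V(a_n)\sim V_n$ by \eqref{eq:logV}. Draw the $g_j$ independently from $\pi$, and set
\[
f(x):=a_n+\mu F(x/h).
\]
By (i), $f\in\Sh$. The data in cell $j$ depend only on $g_j$, and the cells are independent. Hence
\begin{equation}\label{eq:bayes}
R_2(\Sh,\sigma_n)\ge\mu^2h\sum_{j=0}^{m-1}\mathcal B_{n,j}\ge\mu^2\min_j\mathcal B_{n,j},
\end{equation}
where $\mathcal B_{n,j}$ is the Bayes risk for estimating $g_j$ in $L_2[0,1]$ from the data in cell $j$.

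Let $j=j_n$ attain the minimum. Let $\P_0$ be the law of the data in this cell when $g_j$ is replaced by $0$, and let $\Lambda_g$ be the likelihood ratio of $g_j=g$ against $\P_0$. Then
\[
\mathcal B_{n,j}=\E_0\Psi\big((\Lambda_g)_{g\in\cG}\big),\qquad
\Psi(\lambda):=\min_{v\in L_2}\sum_{g\in\cG}\pi(g)\lambda_g\|v-g\|_2^2 .
\]
The function $\Psi$ is nonnegative and continuous on $(0,\infty)^{\cG}$.

Passing from $0$ to $g$ multiplies the variance of $Y_i$ by $1+t_i$. By \eqref{eq:calib}, uniformly in $i$,
\[
t_i=\varsigma_j\frac{2a_n\mu}{a_n^2+\sigma_n^2}\big(g(z_i)+o(1)\big)
=\varsigma_j\frac{\sqrt2}{s\sqrt{nh}}\big(g(z_i)+o(1)\big).
\]
Let $\zeta_i$ be the observations standardized under $\P_0$. Since $\sum_i|t_i|^3\to0$,
\[
\log\Lambda_g=\frac12\sum_i\Big(\frac{t_i\zeta_i^2}{1+t_i}-\log(1+t_i)\Big)
=\frac12\sum_it_i(\zeta_i^2-1)-\frac14\sum_it_i^2+o_{\P_0}(1).
\]
By Lyapunov's central limit theorem, these variables converge in law, jointly in $g\in\cG$, to
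\[
s^{-1}\int_0^1g\,dB-\frac{\|g\|_2^2}{2s^2}.
\]
The common sign $\varsigma_j$ does not affect this law. The limits are the log-likelihood ratios of \eqref{eq:wn}. Fatou's lemma for convergence in law and (ii) now give $\liminf_n\mathcal B_{n,j_n}\ge(\kappa_\beta-\epsilon)s^{2\gamma}$.

Combine this with \eqref{eq:bayes} and \eqref{eq:mu}, and let $\epsilon\to0$. We obtain
\[
\liminf_n\,(n/V_n)^\gamma R_2(\Sh,\sigma_n)\ge\kappa_\beta L^{\frac2{2\beta+1}},
\]
as required. \qed

\subsubsection{Proof of Lemma~\ref{lem:glue}}\label{sec:glue}

Fix $\theta\in(0,1/4)$ with $2\theta\kappa_\beta<\epsilon$. Fix a smooth $\chi:\R\to[0,1]$ that is supported in $[\theta/2,1-\theta/2]$ and equals $1$ on $[\theta,1-\theta]$. Constants $C_\theta$ depend only on $\chi$ and $\beta$. For $u_0\in\Sigma$ and $\delta>0$ let
\[
U(u_0):=\{u\in\Sigma:\|u-u_0\|_2\le\delta\}.
\]

\paragraph{Step 1: localization.} We claim that, for each fixed $\delta$,
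\begin{equation}\label{eq:local}
\liminf_{s\to0}s^{-2\gamma}\sup_{u_0\in\Sigma}\rho(U(u_0),s)\ge\kappa_\beta .
\end{equation}
Fix $\lambda\in(0,1)$. By adding and subtracting multiples of an independent white noise, we can split an observation at level $s\sqrt{1-\lambda}$ into two independent observations, at levels $s\sqrt{(1-\lambda)/\lambda}$ and $s$. This is a standard device in aggregation \cite{Nem}.

Project the first observation on the piecewise polynomials of degree $k$ over $\lceil s^{-2/(2\beta+1)}\rceil$ equal intervals. The squared bias is $O(s^{2\gamma})$. The squared stochastic error is a scaled chi-square variable with mean $O(s^{2\gamma})$. Move this estimate to a point $\check u$ of a fixed countable $L_2$-dense subset of $\Sigma$, chosen within $s^\gamma$ of the smallest possible distance. Then $\E\|\check u-u\|_2^4=O(s^{4\gamma})$, uniformly over $u\in\Sigma$.

To the second observation apply an estimator that is minimax over $U(\check u)$ up to $s^{4\gamma}$. By projection, we may assume that its values lie within $\delta$ of $\check u$. On the event $u\notin U(\check u)$, its loss is then at most $4\|\check u-u\|_2^2\le4\delta^{-2}\|\check u-u\|_2^4$. Hence
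\[
\rho(s\sqrt{1-\lambda})\le\sup_{u_0}\rho(U(u_0),s)+O(s^{4\gamma}).
\]
Apply Lemma~\ref{lem:kappa} and let $\lambda\to0$ to get \eqref{eq:local}.

\paragraph{Step 2: cutting off.} To each $u_0$ we shall attach a function $v_0$, and we put
\[
\cG(u_0):=\{\chi\cdot(u-v_0):u\in U(u_0)\},
\]
extended by zero outside $[0,1]$. Let $X$ follow \eqref{eq:wn}, and let $B'$ be an independent Brownian motion. Then $\chi\,(dX-v_0\,dt)+s\sqrt{1-\chi^2}\,dB'$ is an observation of $\chi(u-v_0)$ at level $s$. An estimator over $\cG(u_0)$ thus gives an estimator of $u$ on $[\theta,1-\theta]$. On the two remaining intervals we use \eqref{eq:scale}. This shows that
\[
\rho(U(u_0),s)\le\rho(\cG(u_0),s)+2\theta^{2\beta+1}\rho(s\theta^{-\beta-1/2}).
\]
The last term is $(2\theta\kappa_\beta+o(1))s^{2\gamma}$. So for any $\delta$ and any assignment $u_0\mapsto v_0$, \eqref{eq:local} provides $s$ and $u_0$ with
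\[
\rho(\cG(u_0),s)>(\kappa_\beta-\epsilon)s^{2\gamma}.
\]

The set $\cG(u_0)$ is totally bounded in $L_2$, by Lemma~\ref{lem:compact}. We may restrict to estimators with values in a ball containing it. By \eqref{eq:tv}, their risk functions are uniformly Lipschitz. Hence the last inequality also holds for a sufficiently fine finite net $\cG\subset\cG(u_0)$. On a finite parameter set the minimax risk equals the largest Bayes risk. This gives a prior satisfying (ii).

It remains to choose $\delta$, independently of $u_0$, and then $v_0$, $F_0$ and the signs, so that (i) holds on all of $\cG(u_0)$.

\paragraph{Step 3: joining the pieces for integer $\beta$.} Here $[u]$ is the essential supremum of $|u^{(\beta)}|$. Take $v_0:=u_0$. We use the Prouhet--Thue--Morse signs, defined by
\[
\sum_{j=0}^{2^\beta-1}\varsigma_jy^j=\prod_{i=0}^{\beta-1}(1-y^{2^i})
\]
and extended with period $2^\beta$. This polynomial has a zero of order $\beta$ at $y=1$. Hence $\sum_{j=0}^{2^\beta-1}\varsigma_jQ(j)=0$ for all $Q\in\cP_{\beta-1}$, and the function
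\[
\sum_{j=0}^{2^\beta-1}\varsigma_j\,\big(u_0^{(\beta)}\mathbf 1_{[0,1]}\big)(\cdot-j)
\]
is orthogonal to $\cP_{\beta-1}$. Its $\beta$-fold integral from $-\infty$ therefore vanishes outside $[0,2^\beta]$. Let $F_0$ be the $2^\beta$-periodization of that integral.

The function $F^{(k)}$ is locally Lipschitz. If $g_j=\chi(u-u_0)$, Leibniz's rule gives, for almost every $z\in[0,1]$,
\[
|F^{(\beta)}(j+z)|\le\big|(1-\chi(z))u_0^{(\beta)}(z)+\chi(z)u^{(\beta)}(z)\big|+C_\theta\|u-u_0\|_{C^k}\le1+C_\theta\varpi(\delta).
\]
So (i) holds when $\delta$ is small.

\paragraph{Step 4: joining the pieces for non-integer $\beta$.} Now $0<\alpha<1$. Take $F_0:=0$ and $\varsigma_j:=1$. We build $v_0$ by averaging over widely separated scales, a device familiar from Banach space theory. Choose an integer $J\ge4/\epsilon$, and $\lambda\in(0,1)$ with $\lambda^{1-\alpha}\le\epsilon/4$ and $4\lambda^\alpha\le1$. For a small $t_0>0$ set $t_i:=t_0\lambda^{2i}$, $1\le i\le J$. Choose $\delta$ with $\varpi(\delta)\le t_J^\alpha$.

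Extend $q:=u_0^{(k)}$ continuously to $\R$ by constants, and put $q_i(x):=t_i^{-1}\int_x^{x+t_i}q$. Then
\[
\|q_i-q\|_\infty\le t_i^\alpha,\qquad |q_i(x)-q_i(y)|\le\min\{|x-y|^\alpha,\ t_i^{\alpha-1}|x-y|\}.
\]
Define $v_0$ by $v_0^{(k)}=J^{-1}\sum_{i=1}^Jq_i$ and $v_0^{(l)}(0)=u_0^{(l)}(0)$ for $l<k$.

Let $u\in U(u_0)$ and $v:=u-v_0$. Then $\|v\|_{C^k}\le2t_0^\alpha$, and $\|u^{(k)}-q_i\|_\infty\le2t_i^\alpha$ on $[0,1]$. An increment of $u^{(k)}-q_i$ over a distance $t$ is therefore at most
\[
\begin{cases}
(1+\lambda^{1-\alpha})t^\alpha,& t\le\lambda t_i,\\
2t^\alpha,& \lambda t_i<t<t_i/\lambda,\\
4t_i^\alpha\le t^\alpha,& t\ge t_i/\lambda .
\end{cases}
\]
The intervals $(\lambda t_i,t_i/\lambda)$ are disjoint, so for each $t$ the middle case occurs for at most one $i$. Averaging over $i$ gives $[v]\le1+\lambda^{1-\alpha}+1/J\le1+\epsilon/2$. By Leibniz's rule,
\[
[\chi v]\le1+\epsilon/2+C_\theta t_0^\alpha\quad\text{on }[0,1],\qquad \|(\chi v)^{(k)}\|_\infty\le C_\theta t_0^\alpha .
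\]
Take $t_0$ so small that $2C_\theta t_0^\alpha\le\min\{\epsilon,(\theta/2)^\alpha\}$.

The first bound gives $|F^{(k)}(x)-F^{(k)}(y)|\le(1+\epsilon)|x-y|^\alpha$ when $x$ and $y$ lie in one interval $[j,j+1]$. The second gives it when $|x-y|\ge\theta/2$. In the remaining case both points are within $\theta/2$ of an integer, and $F^{(k)}$ vanishes at both. This proves (i). \qed

\subsection{Proof of the upper bound of Theorem~\ref{thm:exact}}\label{sec:upper}

On each cell we build an asymptotically Gaussian statistic and apply a nearly minimax white noise rule to it. Fix $s>0$ and an integer $D>k$. Let $H$ be the orthogonal complement of $\cP_k$ in $\cP_D\subset L_2[0,1]$, with projection $\Pi_H$. Let $G$ be a standard Gaussian vector in $H$, independent of the data. The following lemma is proved in Section~\ref{sec:rule}.

\begin{lemma}\label{lem:rule}
There is a continuous map $\Phi:H\to\cK$ such that, for all $y\in H$ and $v\in\cK$,
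\[
\E\|\Phi(y+sG)-v\|_2^2\le\rho(s)+s^2+2\|y-v\|_2/s .
\]
\end{lemma}

Choose $h$ and $\mu$ as in \eqref{eq:calib}, with $L'=L$. On cell $j$ write $\bar f(z):=f(h(j+z))$ and $u:=\bar f/\mu$, so that $u\in\Sigma$. Let $\hat Q\in\cP_D$ be the least squares fit to the points $(z_i,Y_i^2-\sigma_n^2)$ of this cell. Let $\hat a$ be the point of $[\fh,1]$ nearest to $(\hat Q(0)_+)^{1/2}$. Define
\begin{equation}\label{eq:sharp}
\tilde u:=\frac{(\hat Q_+)^{1/2}}{\mu},\qquad
\hat\vartheta:=\frac{V(\hat a)}{V_n}\le1,\qquad
\hat u:=\Pi_k\tilde u+\Phi\big(\Pi_H\tilde u+s(1-\hat\vartheta)^{1/2}G\big).
\end{equation}
We estimate $\bar f$ by $\mu\hat u$. The total risk is at most $\mu^2$ times the largest value of $\E\|\hat u-u\|_2^2$ over the cells. It therefore suffices to bound this expectation along an arbitrary sequence of functions $f_n\in\Sh$ and cells $j_n$. Below, $C$ depends only on $\beta,L,\fh$, while the $O(\cdot)$ terms may also depend on $s$ and $D$.

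Put $a_n:=\bar f(0)$. By equicontinuity, $\|\bar f-a_n\|_\infty\to0$. Passing to a subsequence, we may assume that $V(a_n)/V_n\to\vartheta\in[0,1]$, and that $v_n:=u-\Pi_ku$ converges to some $v\in\cK$.

\paragraph{Bias.} By Lemma~\ref{lem:compact}, $[\bar f^2]\le C\mu$. So $\bar f^2$ is uniformly within $C\mu E_D$ of a polynomial in $\cP_D$. Least squares reproduces that polynomial and contracts the empirical norm. On $\cP_D$, the empirical norm converges to the $L_2$ norm. Hence, for large $n$, the deterministic function
\[
b_n:=\frac{\E\hat Q-\bar f^2}{2\mu\bar f}
\]
satisfies $\|b_n\|_2\le CE_D$ and $\|b_n\|_\infty=O(1)$. Along a further subsequence, $\Pi_Hb_n\to b$ with $\|b\|_2\le CE_D$.

\paragraph{Noise.} The polynomial $N_n:=(\hat Q-\E\hat Q)/(2\mu a_n)$ is the least squares fit to the variables $e_i/(2\mu a_n)$. These are independent multiples of $\zeta_i^2-1$. Their variances are, uniformly in $i$,
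\[
\frac{V(a_n)}{\mu^2}(1+o(1))=nh\,s^2(\vartheta+o(1)).
\]
By Lyapunov's theorem, $N_n$ converges in law to $s\sqrt\vartheta$ times a standard Gaussian vector in $\cP_D$. By Lemma~\ref{lem:mz}, $\E\|N_n\|_\infty^4=O(1)$. In particular $\hat a-a_n\to0$ in probability, so $\hat\vartheta\to\vartheta$ in probability by \eqref{eq:logV}.

\paragraph{Linearization.} For $a>0$ and $y\in\R$,
\[
\Big|\sqrt{y_+}-a-\frac{y-a^2}{2a}\Big|\le\frac{(y-a^2)^2}{2a^3}.
\]
Apply this with $y=\hat Q(z)$ and $a=\bar f(z)\ge\fh$. It gives
\begin{equation}\label{eq:lin}
\tilde u=u+b_n+N_n+T_n,
\end{equation}
where $\|T_n\|_\infty\le o(1)\|N_n\|_\infty+O(\mu)(1+\|N_n\|_\infty^2)$. Hence $\E\|T_n\|_\infty^2\to0$.

\paragraph{The risk.} Since $\cK$ is orthogonal to $\cP_k$,
\[
\|\hat u-u\|_2^2=\|\Pi_k(\tilde u-u)\|_2^2+\big\|\Phi\big(\Pi_H\tilde u+s(1-\hat\vartheta)^{1/2}G\big)-v_n\big\|_2^2 .
\]
By \eqref{eq:lin}, the first term has expectation at most $CE_D^2+(k+1)s^2+o(1)$. The argument of $\Phi$ converges in law to $y+sG$, where $y:=\Pi_Hv+b$ satisfies $\|y-v\|_2\le CE_D$. Since $\Phi$ is bounded and continuous, Lemma~\ref{lem:rule} bounds the limit of the expectation of the second term. Altogether,
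\[
\limsup_n\mu^{-2}R_2(\Sh,\sigma_n)\le\rho(s)+(k+2)s^2+C(E_D^2+E_D/s).
\]
The left side does not depend on $D$. Let $D\to\infty$ and use \eqref{eq:mu} to get
\[
\limsup_n\,(n/V_n)^\gamma R_2(\Sh,\sigma_n)\le L^{\frac2{2\beta+1}}\big(s^{-2\gamma}\rho(s)+(k+2)s^{2-2\gamma}\big).
\]
As $s\to0$, the bracket tends to $\kappa_\beta$, by Lemma~\ref{lem:kappa} and because $\gamma<1$.

Theorem~\ref{thm:rate} gives $R_2\ge c(V_n/n)^\gamma$, so $\kappa_\beta>0$. This completes the proof of \eqref{eq:exact}. Formula \eqref{eq:ratio} follows from \eqref{eq:exact} and Appendix~\ref{app}. \qed

\subsubsection{Proof of Lemma~\ref{lem:rule}}\label{sec:rule}

In \eqref{eq:wn}, take an estimator whose risk on $\cK\subset\Sigma$ is at most $\rho(s)+s^2/2$. Project it on the compact convex set $\cK$, and call the result $\hat u_0$. For $v\in\cK$ we have $\|\hat u_0-v\|_2^2\le4$. So \eqref{eq:tv} gives
\[
\E_y\|\hat u_0-v\|_2^2\le\rho(s)+s^2/2+2\|y-v\|_2/s .
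\]
When the drift $y$ lies in $H$, the $H$-component of the observation has the law of $y+sG$. The other components are independent of it, and their law does not depend on $y$. Average $\hat u_0$ over those components. This gives a measurable $\Phi_0:H\to\cK$, and by Jensen's inequality $\Phi_0(y+sG)$ obeys the same bound.

Finally put $\Phi(y):=\E\Phi_0(y+tG)$ with $t>0$. This map is continuous and takes values in $\cK$. By Jensen's inequality, the bound grows by at most four times the total variation distance between the laws of $sG$ and $\sqrt{s^2+t^2}\,G$. For small $t$ this increase is below $s^2/2$. \qed

\section{Conclusion}\label{sec:concl}

We determined the order of the de-speckling risk over H\"older classes without assuming that the signal stays away from zero, and showed that it is attained adaptively. For dark signals the exponent changes from $2\beta/(2\beta+d)$ to $2\beta/(4\beta+d)$. For signals with a fixed positive lower bound, we found the exact asymptotic ratio of the de-speckling and denoising risks. The exact result is limited to $d=1$, squared $L_2$ loss and fixed $\fh$. We have not computed the value of $\kappa_\beta$, nor an exact constant for dark signals.

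\appendix
\section{The exact risk of the denoising problem}\label{app}

Let $d=1$ and fix $\fh\in(0,1)$. We show that if $\sigma_n^2=o(n)$ and $n^\beta\sigma_n\to\infty$, then
\[
\widetilde R_2(\Sh,\sigma_n)\sim\kappa_\beta L^{\frac2{2\beta+1}}(\sigma_n^2/n)^{\gamma}.
\]
Replace $V_n$ by $\sigma_n^2$ in \eqref{eq:calib}. The two assumptions give $h\to0$ and $nh\to\infty$, so \eqref{eq:mu} holds with the same replacement.

For the lower bound, use the prior of Section~\ref{sec:lower} with $a_n=(1+\fh)/2$. The log-likelihood ratio in a cell is now exactly $\sum_it_i\zeta_i-\frac12\sum_it_i^2$, where $t_i=\varsigma_j\mu g(z_i)/\sigma_n$. It has the same limit in law as before, jointly in $g\in\cG$. The rest of that proof is unchanged.

For the upper bound, let $\tilde u\in\cP_D$ be the least squares fit to the points $(z_i,\widetilde Y_i/\mu)$. Define $\hat u$ by \eqref{eq:sharp} with $\hat\vartheta=1$. Then \eqref{eq:lin} holds with $T_n=0$, with $\|b_n\|_2\le CE_D$ for large $n$, and with $N_n$ a centered Gaussian vector in $\cP_D$ whose covariance tends to $s^2$ times the identity. The risk computation at the end of Section~\ref{sec:upper} uses only these facts, and it gives the matching upper bound.

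\begin{thebibliography}{99}

\bibitem{CEKN} C. Chesneau, S. El Kolei, J. Kou and F. Navarro. Nonparametric estimation in a regression model with additive and multiplicative noise. \emph{J. Comput. Appl. Math.} 380, 2020.

\bibitem{DL} D. L. Donoho and M. G. Low. Renormalization exponents and optimal pointwise rates of convergence. \emph{Ann. Statist.} 20, 1992.

\bibitem{GL} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39, 2011.

\bibitem{GN} I. Grama and M. Nussbaum. Asymptotic equivalence for nonparametric regression. \emph{Math. Methods Statist.} 11, 2002. arXiv:2412.14800.

\bibitem{Jana} S. Jana. Minimax theory of likelihood-based deep learning for speckle regression. arXiv:2607.14064, 2026.

\bibitem{MXM} R. Malekian, H. Xing and A. Maleki. Is speckle noise more challenging to mitigate than additive noise? arXiv:2409.16585, 2024.

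\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}. Springer, 2000.

\bibitem{PR} T. Patschkowski and A. Rohde. Adaptation to lowest density regions with application to support recovery. \emph{Ann. Statist.} 44, 2016.

\bibitem{Pinsker} M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. \emph{Probl. Inf. Transm.} 16, 1980.

\bibitem{RS} K. Ray and J. Schmidt-Hieber. Minimax theory for a class of non-linear statistical inverse problems. \emph{Inverse Problems} 32, 2016. arXiv:1512.00218.

\bibitem{Stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

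\bibitem{XJM} H. Xing, S. Jana and A. Maleki. Minimax analysis of estimation problems in coherent imaging. arXiv:2508.18503, 2025.

\end{thebibliography}
\end{document}
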